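# Growth under the elliptic Harnack inequality: a smaller exponent, without reversibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barlow proved that a reversible random walk with controlled weights, satisfying the elliptic Harnack inequality with constant $H$, lives on a graph of growth $O(R^{1+\log_3H})$. We prove a bound with a strictly smaller exponent. It holds between any two scales and does not require reversibility. In particular, the Barlow–Murugan theorem that the Harnack inequality implies metric doubling extends to non-reversible chains. We also disprove, for weighted graphs, a converse suggested by Barlow and Murugan: metric doubling and the dumbbell condition do not imply the Harnack inequality.

## 1. Introduction

Let $G$ be a connected graph with graph distance $d$ and balls $B(x,R)=\{y:d(x,y)\le R\}$. Let $X$ be a Markov chain on $G$ whose kernel $P=(p(x,y))$ satisfies
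$$p(x,y)=0\ \text{ if } d(x,y)>1,\qquad p(x,y)\ge p_0>0\ \text{ if } d(x,y)=1. \tag{1}$$
All degrees are then at most $1/p_0$. We write $T_A=\min\{n\ge0:X_n\in A\}$ and $\tau_A=T_{G\setminus A}$. A function $h$ on $G$ is *harmonic in $A$* if $Ph=h$ on $A$.

Let $H>1$, and let $R_0\ge1$ be an integer. The chain satisfies **EHI$(H,R_0)$** if, for every $x$, every integer $R\ge R_0$ and every $h\ge0$ harmonic in $B(x,2R)$,
$$\max_{B(x,R)}h\le H\min_{B(x,R)}h .$$
We write EHI when the constants are unspecified.

The *reversible* case is $p(x,y)=\nu_{xy}/\mu(x)$, with symmetric conductances $\nu_{xy}$ and $\mu(x)=\sum_y\nu_{xy}$. Condition (1) is then called *controlled weights*.

### Known results

Barlow [B, Theorem 1 and its proof] showed that in the reversible case EHI$(H,1)$ implies
$$|B(x,R)|\le CR^{1+\theta},\qquad \theta=\log_3H. \tag{2}$$
He asked whether $\mu(B(x,R))$ obeys a similar bound. He also proved that Green's function is comparable to a constant on spheres about its pole [B, Theorem 2].

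Barlow and Murugan [BM, Theorem 3.11] proved that, for symmetric diffusions on geodesic spaces, including cable systems of graphs, EHI implies *metric doubling*: every ball is covered by boundedly many balls of half its radius. Barlow, Chen and Murugan [BCM] removed the regularity assumptions of that theorem. It gives polynomial growth between any two scales, with an unspecified exponent. Its proof depends on the symmetry of Green's function, through [BM, Theorem 3.1 and Lemma 3.7].

I know of no earlier improvement of the exponent in (2), and of no such doubling theorem without symmetry.

Barlow also asked whether EHI is equivalent to a "dumbbell condition" on effective conductances. Kozma found a counterexample that is not metric doubling. Barlow and Murugan therefore suggested that EHI is characterized by the dumbbell condition together with metric doubling [BM, Introduction and end of Section 7].

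### New results

Put
$$\eta=\min\{H^{-81},(H-1)/2\},\qquad \sigma=\log_3(H-\eta).$$
Then $0<\sigma<\theta$. Let $g_D(x,w)$ be the expected number of visits to $w$ before $\tau_D$, starting from $x$.

**Theorem 1.** *Let $X$ satisfy (1) and EHI$(H,R_0)$. It need not be reversible. There is $C=C(H,R_0,p_0)$ such that the following hold for all $x\in G$ and $R\ge1$.*

*(a) If $1\le s\le R$ and the points of $Z\subset B(x,R)$ are at mutual distance at least $s$, then*
$$|Z|\le C(R/s)^{1+\sigma}.$$
*In particular, $G$ is metric doubling and $|B(x,R)|\le CR^{1+\sigma}$.*

*(b) Every measure $\pi$ with $\pi P\le\pi$ satisfies $\pi(B(x,R))\le C\pi(x)R^{1+\sigma+\theta}$.*

*(c) If $d(w,x)=d(w,y)=R$, $B(w,2R)\subset D$ and $g_D$ is finite, then $g_D(x,w)\le Cg_D(y,w)$.*

Part (a) improves (2) for every $H>1$, already for reversible walks. It also extends the doubling theorem to non-reversible chains. Part (b) with $\pi=\mu$ answers Barlow's volume question with an explicit exponent. Part (c) removes reversibility from the estimate in [B, Theorem 2].

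The numerical gain $\theta-\sigma$ is small, and I do not determine the optimal exponent. The next result limits how much could be gained.

**Theorem 2.** *For each $n\ge1$ and $H>3^n$, simple random walk on some Cayley graph of $\mathbb Z^n$ satisfies EHI$(H,R_0)$ for some $R_0$. Hence the optimal exponent in Theorem 1(a) lies in $[\lceil\theta\rceil-1,\,1+\sigma]$.*

For a weighted graph and disjoint sets $A,A'\subset D$, let
$$C_D(A,A')=\inf\Big\{\sum_{u,v\in D}\nu_{uv}(f(u)-f(v))^2:\ f|_A=1,\ f|_{A'}=0\Big\}.$$

**Theorem 3.** *There is a weighted graph of maximum degree 3, with controlled weights, that has the following properties.*

*(i) For $R\ge1$, $|B(x,R)|\asymp R^2$ and $\mu(B(x,2R))\le C\mu(B(x,R))$. In particular, the graph is metric doubling.*

*(ii) For every $\varepsilon\in(0,1/8]$ there is $c_\varepsilon>0$ such that, whenever $R\ge1$, $D=B(x_0,R)$, $x,y\in B(x_0,R/2)$ and $d(x,y)\ge R/3$,*
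$$c_\varepsilon\,\frac{\mu(D)}{R^2}\le C_D\big(B(x,\varepsilon R),B(y,\varepsilon R)\big)\le144\,\frac{\mu(D)}{R^2}.$$

*(iii) EHI fails.*

The dumbbell condition of [B] says that, for $\varepsilon=1/10$, the conductances in (ii) are uniformly comparable as $x,y$ vary. So the characterization suggested in [BM] fails for weighted graphs. It fails even if one adds volume doubling and imposes the dumbbell condition for all small ratios $\varepsilon$.

**Method.** The main new step is Proposition 5, which derives a lower bound on hitting probabilities from EHI without symmetry. Such bounds are more usually an ingredient in proving Harnack inequalities; see for example [HN]. We use ours to show that each step of Barlow's chain of balls costs a factor $H-\eta$ rather than $H$. The final count by harmonic measure follows [B] and [BM].

## 2. A hitting estimate without symmetry

In Sections 2–4 we assume (1) and EHI$(H,R_0)$.

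**Lemma 4.** *Let $k\ge R_0$ be an integer, and consider a path of length $\ell$ with endpoints $a,b$. If $h\ge0$ is harmonic at all vertices within distance $2k$ of the path, then $h(b)\le H^{\lceil \ell/(2k)\rceil}h(a)$.*

*Proof.* Cut the path into $\lceil\ell/(2k)\rceil$ pieces of length at most $2k$. Each piece lies in a ball of radius $k$ centred on the path. Apply EHI to these balls. ∎

Define the ellipse
$$E(y,w;t)=\{v:\ d(y,v)+d(v,w)\le d(y,w)+t\}.$$

**Proposition 5.** *For each $L\ge1$ there is $r_L$, depending only on $L,H,R_0,p_0$, such that if $r\ge r_L$ and $d(y,w)\le Lr$, then*
$$\mathbb P^y\big(T_{B(w,r)}<\tau_{E(y,w;r)}\big)\ge H^{-27L}.$$

*Proof.* Let $\rho=d(y,w)$. We may assume $\rho>r$. For integers $0\le t\le r/2$ set
$$E_t=E(y,w;t),\qquad F_t=\{v:d(y,v)\ge\rho-t\},\qquad q_t=\mathbb P^y(T_{F_t}<\tau_{E_t}).$$
Both $E_t$ and $F_t$ increase with $t$, and $E_t\cap F_t\subset B(w,2t)\subset B(w,r)$. It therefore suffices to find one $t$ with $q_t\ge H^{-27L}$. Following a geodesic from $y$ to $w$ gives the crude bound $q_0\ge p_0^{\rho}$.

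*Step 1: a square-root improvement.* We claim that if $k\ge R_0$ is an integer and $t'=t+4k\le r/2$, then
$$q_t\le H^{\lceil\rho/(2k)\rceil}\,q_{t'}^{\,2}. \tag{3}$$

Let $u(v)=\mathbb P^v(T_{F_t}<\tau_{E_{t'}})$. This function is harmonic in $E_{t'}\setminus F_t$, and $u(y)\le q_{t'}$.

On the event $\{T_{F_t}<\tau_{E_t}\}$, the chain started at $y$ first enters $F_{t'}$ at a point $\xi\in E_t$ with $d(y,\xi)=\rho-t'$. The strong Markov property gives
$$q_t\le\mathbb P^y(T_{F_{t'}}<\tau_{E_t})\max_\xi u(\xi)\le q_{t'}\max_\xi u(\xi),$$
where the maximum is over all such points.

Fix such a $\xi$ and a geodesic from $y$ to $\xi$. Every vertex $v$ on this geodesic satisfies $d(y,v)\le\rho-t'$ and
$$d(y,v)+d(v,w)\le d(y,\xi)+d(\xi,w)\le\rho+t.$$
Hence every $v'$ within distance $2k$ of the geodesic lies in $E_{t'}$ and satisfies $d(y,v')\le\rho-t-2k$. So $u$ is harmonic at every such $v'$. Lemma 4 gives $u(\xi)\le H^{\lceil\rho/(2k)\rceil}u(y)$, which proves (3).

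*Step 2: iteration.* We iterate (3) with summable margins, as in the standard iteration lemmas of elliptic regularity theory. Let
$$J=\lceil\tfrac32\log_2r\rceil,\qquad k_j=\lfloor(2/3)^jr/16\rfloor\quad(1\le j\le J).$$
Then $2^{-J}\le r^{-3/2}$ and $(2/3)^Jr\ge\frac23r^{1/10}$. We may therefore choose $r_L$ so that, for $r\ge r_L$ and all $j\le J$,
$$k_j\ge R_0,\qquad k_j\ge(2/3)^jr/17,\qquad 2^{-J}Lr\log(1/p_0)\le\tfrac12\log H.$$

For $0\le j\le J$ put $t_j=4\sum_{j<i\le J}k_i$ and $a_j=-\log q_{t_j}$. Then $t_J=0$ and $t_0\le r/2$. By (3),
$$a_{j-1}\le\tfrac12a_j+\tfrac12\Big(1+\tfrac{17}2L(3/2)^j\Big)\log H .$$
Since $a_J\le Lr\log(1/p_0)$, it follows that
$$a_0\le2^{-J}a_J+\log H\sum_{j\ge1}\Big(2^{-j}+\tfrac{17}2L(3/4)^j\Big)\le\Big(\tfrac32+\tfrac{51}2L\Big)\log H\le27L\log H .\qquad∎$$

## 3. A cheaper Harnack chain

Fix an integer $r_*\ge\max\{2R_0,r_3,r_4\}$. Put $\Lambda=H-\eta=3^\sigma>1$ and $K=H^4/(\Lambda-1)$. Note that $K\ge H^3$.

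**Proposition 6.** *Let $R\ge r\ge r_*$ be integers, let $h\ge0$ be harmonic in $B(x,R)$, and let $y\in B(x,R-r)$. Then*
$$K^{-1}(r/R)^{\theta}\,h(x)\le h(y)\le K(R/r)^{\sigma}\,h(x).$$

*Proof.* Let $\ell=r+d(x,y)\le R$. Label a geodesic from $y$ to $x$ as $\gamma(r),\gamma(r+1),\dots,\gamma(\ell)$. The balls $B(\gamma(t),t)$ increase with $t$ and lie in $B(x,R)$.

Choose $N\ge0$ with $3^Nr\le\ell<3^{N+1}r$, and put $y_j=\gamma(3^jr)$ for $0\le j\le N$. For $1\le j\le N$ put
$$s_j=3^{j-1}r,\qquad c_j=\gamma(2s_j),\qquad W_j=B(c_j,s_j),\qquad D_j=B(c_j,2s_j).$$
Then $y_{j-1},y_j\in W_j$ and $D_1\subset\dots\subset D_N\subset B(x,R)$.

*Step 1: the lower bound.* Let $t=3^Nr$. The part of $\gamma$ from $y_N$ to $x$ has length less than $2t$, and its $t$-neighbourhood lies in $B(x,R)$. Lemma 4 with $k=\lfloor t/2\rfloor\ge t/3$ gives
$$H^{-3}h(x)\le h(y_N)\le H^3h(x). \tag{4}$$
Applying EHI in each $D_j$ gives $h(y)\ge H^{-N}h(y_N)$. Since $H^N\le(R/r)^\theta$, the lower bound follows. If $N=0$, (4) also gives the upper bound, so assume $N\ge1$.

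*Step 2: an exit estimate.* We claim that for $1\le j<N$,
$$\mathbb P^{y_j}\big(X_{\tau_{D_j}}\in W_{j+1}\big)\ge H^{-81}\ge\eta. \tag{5}$$
Write $s=s_j$, so that
$$d(c_j,y_j)=s,\qquad d(y_j,c_{j+1})=3s,\qquad d(c_j,c_{j+1})=4s.$$
By Proposition 5 with $L=3$, with probability at least $H^{-81}$ the chain from $y_j$ reaches $B(c_{j+1},s)$ without leaving $E(y_j,c_{j+1};s)$.

The ball $B(c_{j+1},s)$ is disjoint from $D_j$. So on this event the exit point $\xi=X_{\tau_{D_j}}$ lies in the ellipse, that is,
$$d(y_j,\xi)+d(\xi,c_{j+1})\le4s.$$
Also $d(y_j,\xi)>s$, because $\xi\notin D_j$. Hence $d(\xi,c_{j+1})<3s=s_{j+1}$, which proves (5).

*Step 3: induction.* Define $M_1=H$ and $M_{j+1}=\Lambda M_j+H$. We show that
$$f(y)\le M_jf(y_j)\quad\text{for every } f\ge0\text{ harmonic in }D_j. \tag{6}$$
For $j=1$ this is EHI. Assume (6) for some $j<N$, and let $f\ge0$ be harmonic in $D_{j+1}$. Put $m=\min_{W_{j+1}}f$, so that $m\le f\le Hm$ on $W_{j+1}$.

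With $\tau=\tau_{D_j}$, optional stopping gives $f=f_1+f_2$, where
$$f_1(v)=\mathbb E^v[f(X_\tau);X_\tau\in W_{j+1}],\qquad f_2(v)=\mathbb E^v[f(X_\tau);X_\tau\notin W_{j+1}].$$
Both functions are non-negative and harmonic in $D_j$. Clearly $f_1(y)\le Hm$, and (5) gives $f_1(y_j)\ge\eta m$. Since $y_j\in W_{j+1}$,
$$f_2(y_j)=f(y_j)-f_1(y_j)\le(H-\eta)m=\Lambda m.$$
Applying (6) to $f_2$, we obtain
$$f(y)\le(H+\Lambda M_j)m\le M_{j+1}f(y_{j+1}).$$
This proves (6) for all $j\le N$.

Finally, $M_N\le H\Lambda^N/(\Lambda-1)$ and $\Lambda^N\le(R/r)^\sigma$. The upper bound follows from (6) and (4). ∎

## 4. Proof of Theorem 1

**(a)** Suppose first that $s\ge11r_*$. Let $r=\lfloor s/11\rfloor$, so that $r\ge r_*$ and $r\ge s/22$. The balls $B(z,5r)$, $z\in Z$, are disjoint, and at most one point of $Z$ is at distance less than $3r$ from $x$. For $i\ge3$ let
$$Z_i=\{z\in Z:\ ir\le d(x,z)<(i+1)r\}.$$

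Fix $i$ and put $D=B(x,(i-2)r)$. For $z\in Z_i$ define
$$h_z(v)=\mathbb P^v\big(X_{\tau_D}\in B(z,5r)\big).$$
These functions are harmonic in $D$, and $\sum_{z\in Z_i}h_z(x)\le1$.

Let $y$ be the point at distance $(i-3)r$ from $x$ on a geodesic to $z$. Then $d(y,z)<4r$, so $E(y,z;r)\subset B(z,5r)$. Also $B(z,r)\cap D=\emptyset$. Proposition 5 with $L=4$ therefore gives $h_z(y)\ge H^{-108}$. By Proposition 6,
$$h_z(x)\ge K^{-1}H^{-108}\,i^{-\sigma}.$$
Hence $|Z_i|\le KH^{108}i^\sigma$. Summing over $i\le R/r$ yields
$$|Z|\le1+KH^{108}(22R/s)^{1+\sigma}. \tag{7}$$
This proves (a) for $s\ge11r_*$, with a constant depending only on $H$.

The proof of (7) did not use $s\le R$. Apply (7) to a maximal $11r_*$-separated subset of $B(x,R)$. Since degrees are at most $1/p_0$, this gives $|B(x,R)|\le CR^{1+\sigma}$, which proves (a) for $s<11r_*$.

**(b)** Let $n\ge1$, let $S=\{y:d(x,y)=n\}$, and let $T_S^+=\min\{k\ge1:X_k\in S\}$. Iterating
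$$\pi(v)\ge\sum_{y\in S}\pi(y)p(y,v)+\sum_{v'\notin S}\pi(v')p(v',v)$$
gives
$$\pi(x)\ge\sum_{y\in S}\pi(y)\sum_{k\ge1}\mathbb P^y(X_k=x,\ k<T_S^+)\ge\sum_{y\in S}\pi(y)\,\mathbb P^y(T_x<T_S^+). \tag{8}$$

We claim that $\mathbb P^y(T_x<T_S^+)\ge cn^{-\sigma-\theta}$ for $y\in S$, with $c=c(H,R_0,p_0)>0$. Put $r=r_*$. If $n<2r+2$, the lower bound $p_0^n$ suffices.

Otherwise let $m=\lfloor n/2\rfloor$ and take a geodesic $\gamma(0)=x,\dots,\gamma(n)=y$. The function $u(v)=\mathbb P^v(T_x<T_S)$ is harmonic in $B(\gamma(m),m-1)$. The points $a=\gamma(r+1)$ and $b=\gamma(2m-1-r)$ both lie in $B(\gamma(m),m-1-r)$. The two bounds of Proposition 6 give
$$u(b)\ge K^{-2}n^{-\sigma-\theta}u(a)\ge K^{-2}n^{-\sigma-\theta}p_0^{r+1}.$$
With probability at least $p_0^{r+2}$, the chain from $y$ follows the geodesic straight to $b$. This proves the claim.

By (8), $\pi(S)\le c^{-1}n^{\sigma+\theta}\pi(x)$. Now sum over $n\le R$.

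**(c)** Let $u=g_D(\cdot,w)$, which is harmonic in $D\setminus\{w\}$. For $A\subset D$, the strong Markov property gives
$$u(y)\ge\mathbb P^y(T_A<\tau_D)\min_Au. \tag{9}$$
Taking $A=\{x\}$ and a path through $w$ gives $u(y)\ge p_0^{2R}u(x)$. This handles bounded $R$.

For large $R$ let $r=\lfloor R/5\rfloor$, so that $2R\le11r$ and $r\ge\max\{R_0,r_{11}\}$. Let $x'$ be the point at distance $r$ from $x$ on a geodesic to $w$. Since $B(x,4r)\subset D\setminus\{w\}$, EHI gives $u\ge u(x)/H$ on $B(x',r)\subset B(x,2r)$.

If $v\in E(y,x';r)$, then
$$2d(w,v)\le d(w,y)+d(w,x')+d(y,x')+r\le4R.$$
So this ellipse lies in $D$. Proposition 5 with $L=11$, together with (9) for $A=B(x',r)$, gives $u(y)\ge H^{-298}u(x)$. ∎

## 5. Proof of Theorem 2

We use the classical fact that simple random walk on any locally finite Cayley graph of $\mathbb Z^n$ satisfies EHI with some constant [HS], and hence the usual scale-invariant Hölder estimate for harmonic functions.

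Choose $L$ so large that $a=2(1-\sqrt n/L)$ satisfies
$$a>1,\qquad \Big(\frac{a+1}{a-1}\Big)^n<H.$$
Take as generators all nonzero $v\in\mathbb Z^n$ of Euclidean norm $|v|\le L$. Then $B(0,R)\subset\{|v|\le LR\}$. For integer $R$ we also have
$$\{v\in\mathbb Z^n:|v|\le aLR\}\subset B(0,2R).$$
To see this, divide the segment $[0,v]$ into $2R$ equal parts and round the division points to nearest lattice points.

Suppose EHI$(H,R_0)$ fails for every $R_0$. Then there are $R_i\to\infty$, functions $h_i\ge0$ harmonic in $B(0,2R_i)$, and points $u_i,v_i\in B(0,R_i)$ with $h_i(u_i)>Hh_i(v_i)$. Normalize so that $h_i(0)=1$.

By the Harnack and Hölder estimates, a subsequence of the rescaled functions $h_i(LR_i\,\cdot)$ converges locally uniformly in $\{|\xi|<a\}$. The limit $f\ge0$ is continuous, and $f(0)=1$. The step distribution is symmetric, with covariance a multiple of the identity. Summation by parts against smooth test functions therefore shows that $\Delta f=0$.

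Passing to a further subsequence, we obtain $f(u)\ge Hf(v)>0$ for some $|u|,|v|\le1$. However, with $b=1/a$, the Poisson formula gives
$$\frac{1-b}{(1+b)^{n-1}}\le f(\xi)\le\frac{1+b}{(1-b)^{n-1}}\qquad(|\xi|\le1).$$
So $f(u)/f(v)\le\big(\frac{a+1}{a-1}\big)^n<H$, a contradiction.

Balls in this graph have cardinality comparable to $R^n$, which gives the last assertion. ∎

## 6. Proof of Theorem 3

The graph is a discrete version of Laakso's construction [L]. The weights are motivated by the existence of mutually singular measures that each support a Poincaré inequality on such spaces [S, EPS]. Our weight is comparable to the sum of two opposite product weights.

### The construction

The vertices are the pairs $(n,\omega)$, where $n\in\mathbb Z$ and $\omega=(\omega_k)_{k\ge0}$ is a finitely supported sequence of binary digits. There are two kinds of edges.

- A *horizontal edge* joins $(n,\omega)$ to $(n+1,\omega)$.
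- If $n$ is an odd multiple of $2^k$, a *rung* joins $(n,\omega)$ to the vertex obtained by flipping the digit $\omega_k$.

Degrees are at most 3. For a vertex $v=(n,\omega)$ define
$$\Sigma(v)=\sum_k(-1)^k\omega_k,\qquad \kappa(v)=100^{|\Sigma(v)|},$$
and give each edge $\{u,v\}$ the conductance $\nu_{uv}=\kappa(u)+\kappa(v)$.

Along an edge, $\kappa$ changes by a factor of at most 100. Hence $\kappa\le\mu\le303\kappa$, and (1) holds with $p_0=1/303$.

For $m\ge0$ and $\xi\in\{0,1\}^m$, let $\phi_\xi$ be the map that overwrites the digits $\omega_0,\dots,\omega_{m-1}$ of a vertex by $\xi$. For $m=0$ it is the identity. It sends each edge to an edge or to a single vertex. Put
$$Q_m(x)=\sum_{\xi\in\{0,1\}^m}\kappa(\phi_\xi x).$$

We need two facts.

**(F1)** *For every vertex $v$ and every $\xi\in\{0,1\}^m$, $d(v,\phi_\xi v)\le3\cdot2^m$.*

Walking $2^m$ steps to the right, one meets an odd multiple of $2^k$ for each $k<m$. Use at most $m$ rungs on the way to set the digits, and then walk back. In particular, the graph is connected.

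**(F2)** *Suppose $1\le R\le A2^m$. If $v\in B(x_0,R)$ has first $m$ digits $\xi$, then $C_A^{-1}\le\kappa(v)/\kappa(\phi_\xi x_0)\le C_A$. Moreover,*
$$|B(x_0,R)|\le C_AR\,2^m,\qquad \mu(B(x_0,R))\le C_AR\,Q_m(x_0).$$

The first coordinates of the vertices in the ball lie in an interval of length $2R$. This interval contains at most $2A+1$ multiples of $2^m$. So among the digits of index at least $m$, only a fixed set of at most $2A+1$ can differ from those of $x_0$. This proves the first assertion. It also shows that for each $\xi$ the ball has at most $(2R+1)2^{2A+1}$ vertices with first digits $\xi$, which gives the other two.

### Proof of (i)

Bounded radii are handled by controlled weights. For $R\ge4$ choose $m$ with $4\cdot2^m\le R<8\cdot2^m$.

By (F1), the ball $B(x_0,R)$ contains the horizontal translates of each $\phi_\xi x_0$ by $0,1,\dots,2^m-1$. Hence
$$|B(x_0,R)|\ge4^m,\qquad \mu(B(x_0,R))\ge2^mQ_m(x_0).$$
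Fact (F2), with radius $2R$ and $A=16$, gives the matching upper bounds.

### Proof of (ii)

The two small balls are at distance at least $R/12$. The test function
$$f(v)=\big(1-12\,d(v,B(x,\varepsilon R))/R\big)^+$$
gives the upper bound.

For the lower bound, let $m\ge0$ be the largest integer with $3\cdot2^m\le\varepsilon R$, or $m=0$ if there is none. Then $R\le(6/\varepsilon)2^m$, and each $\phi_\xi$ with $\xi\in\{0,1\}^m$ moves vertices by at most $\varepsilon R$.

Join $x$ to $y$ through $x_0$ by a path $\Pi\subset B(x_0,R/2)$ of length at most $R$. Each image $\phi_\xi(\Pi)$ lies in $D$ and contains a simple path of length at most $R$ from $B(x,\varepsilon R)$ to $B(y,\varepsilon R)$. These $2^m$ paths are disjoint. By (F2), every edge of the path indexed by $\xi$ has conductance at least $c\,\kappa(\phi_\xi x_0)$, where $c=c(\varepsilon)>0$.

Applying the Cauchy–Schwarz inequality on each path, and then (F2), we obtain
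$$C_D\big(B(x,\varepsilon R),B(y,\varepsilon R)\big)\ge\frac{c\,Q_m(x_0)}{R}\ge c_\varepsilon\frac{\mu(D)}{R^2}.$$

### Proof of (iii)

Let $m\ge2$ be even, and put $R=3\cdot2^m$, $o=(0,\mathbf 0)$ and $D=B(o,2R)$. Let $x^+$ and $x^-$ have first coordinate $0$, with ones exactly at the even and at the odd indices $k<m$, respectively. Then $\Sigma(x^\pm)=\pm m/2$, and $x^\pm\in B(o,R)$ by (F1).

Let $f=\mathbf 1_{\{\Sigma>0\}}$, and let $h$ be harmonic in $D$ and equal to $f$ outside $D$. Then $0\le h\le1$.

An edge along which $f$ changes joins $\{\Sigma=0\}$ to $\{\Sigma=1\}$, so it has conductance $101$. By the Dirichlet principle and (i),
$$\sum_{\text{edges }\{u,v\}\text{ meeting }D}\nu_{uv}(h(u)-h(v))^2\le303\,|D|\le C4^m .$$

The horizontal ray going right from $x^\pm$ leaves $D$ within $2R+1$ steps. Its edges have conductance $2\cdot10^m$, and at its first vertex outside $D$ we have $h=f(x^\pm)$. By the Cauchy–Schwarz inequality,
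$$|h(x^\pm)-f(x^\pm)|^2\le\frac{(2R+1)\,C4^m}{2\cdot10^m}\le C'(4/5)^m .$$

Thus $h(x^+)\to1$ and $h(x^-)\to0$ as $m\to\infty$. Hence EHI$(H,R_0)$ fails for all $H$ and $R_0$. ∎
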